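\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{A short proof of the characterization of margin-based voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many voting rules for ranked ballots use nothing about an election except the majority margins between pairs of candidates. Ding, Holliday, and Pacuit showed that when ballots are linear orders, these \textit{margin-based} rules are exactly those satisfying two axioms, Preferential Equality and Neutral Reversal. Their proof reduces every election to a normal form. We give a short, direct proof of the same theorem. When one election is changed into another with the same margins by switching adjacent candidates, the switches come in opposite pairs. A single extra voter can offset both switches in a pair, and doing so returns that voter to their original ballot. The same argument determines which rules satisfy Preferential Equality and Block Invariance.
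\end{abstract}

\tableofcontents

\section{Introduction}\label{Intro}

Two elections may have different voters, different ballots, and different turnouts and still agree, for all candidates $x$ and $y$, on the number of votes by which $x$ leads or trails $y$. Must they have the same outcome? Borda, Minimax, and Ranked Pairs say yes, while Plurality and Instant Runoff say no. \citet{DHP2025} identified two principles that together amount to saying yes. The aim of this note is to give a simpler proof of their result.

We work in their setting. Let $\mathcal{V}$ be an infinite set of \textit{voters} and $\mathcal{X}$ an infinite set of \textit{candidates}. A \textit{linear profile} $\bP$, or just a \textit{profile}, assigns to each voter in a nonempty finite set $V(\bP)\subseteq\mathcal{V}$ a \textit{ballot}, which is a strict linear order of a finite set $X(\bP)\subseteq\mathcal{X}$ with at least two elements. Its \textit{margin function} $\M_\bP:X(\bP)^2\to\mathbb{Z}$ is given by
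\[
\M_\bP(x,y)=|\{i\in V(\bP)\mid i\text{ ranks }x\text{ above }y\}|-|\{i\in V(\bP)\mid i\text{ ranks }y\text{ above }x\}|.
\]
A \textit{voting rule} is any function $F$ defined on the set of all linear profiles.\footnote{Nothing is assumed about the values of $F$. Nor is $F$ assumed to be invariant under renaming voters or candidates.}

\begin{definition}
We call $F$ \textit{margin-based} if $\M_\bP=\M_\bQ$ implies $F(\bP)=F(\bQ)$ for all profiles $\bP$ and $\bQ$.
\end{definition}

The first of the two principles, Preferential Equality, says that when either of two voters could switch the same two adjacent candidates in the same direction, it makes no difference which voter does so. The second, Neutral Reversal (\citealt{Saari2003}), says that two newcomers with opposite ballots make no difference. The main theorem of \citet[Theorem~2.9]{DHP2025}, which is Theorem~\ref{Main} below, is that these two axioms characterize the margin-based rules.

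The only earlier proof we know is theirs. It carries each profile to a normal form built from the constructions of \citet{McGarvey1953} and \citet{Debord1987}. Since $F$ may depend on the names of voters, the normal form draws its voters from infinite queues fixed in advance, and a uniqueness lemma is needed to recognize it. The reduction first replaces the original voters by McGarvey pairs and then cancels opposing McGarvey pairs. Zero margin matrices and odd numbers of voters are treated separately.

We keep one device from that proof: adding two voters with opposite ballots so that one of them can offset a switch made by someone else. What we change is that this extra voter is used \textit{twice}. If we go directly from $\bP$ to a profile $\bQ$ with the same margins, then each switch along the way can be paired with an opposite one. An extra voter who offsets both gets their original ballot back and can leave as they came. No normal form is needed, and with it go the queues, the uniqueness lemma, the two reduction stages, and the special cases.\footnote{The general idea of temporarily enlarging an election is old. Adding a reversed profile is a familiar step in characterizations of Borda-type rules following \citealt{Young1974} (for a recent instance, see \citealt[Lemma~3]{GN2026}), though there it relies on a consistency axiom that is not available here. In algebraic statistics, it is well known that moves generating the relevant lattice connect two tables once enough is added to the cells of both (see, e.g., \citealt[\S~2]{HAT2011}). We use no results from these sources.}

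Section~\ref{Linear} states the axioms, proves the theorem, and then applies the same argument to Block Invariance. Section~\ref{Conclusion} comments on ballots with ties and on fixed electorates.

\section{Characterization for linear profiles}\label{Linear}

\subsection{Preferential Equality}

A voter who ranks $x$ immediately above $y$ can make an \textit{$xy$-switch}, exchanging these two candidates and leaving the rest of the ballot as it is. We call an $xy$-switch and a $yx$-switch \textit{opposite}. No matter who makes it,
\begin{equation}\label{Effect}
\text{an $xy$-switch lowers $\M(x,y)$ by $2$, raises $\M(y,x)$ by $2$, and changes no other margin.}
\end{equation}

\begin{definition}\label{PE}
\textit{Preferential Equality} is the following condition on $F$: whenever voters $i$ and $j$ both rank $x$ immediately above $y$ in a profile $\bP$, we have $F(\bP^i)=F(\bP^j)$, where $\bP^k$ denotes the result of voter $k$ making an $xy$-switch in $\bP$.
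\end{definition}

We use the axiom in the following form, which \citet[Lemma~2.3]{DHP2025} derive under the name Preferential Compensation.

\begin{lemma}\label{Comp}
If $F$ satisfies Preferential Equality, then its value is unchanged when two different voters simultaneously make opposite switches.
\end{lemma}

\begin{proof}
Suppose $\bS$ becomes $\bS'$ when $i$ makes an $xy$-switch and $j$ makes a $yx$-switch. Let $\bT$ result from $\bS$ by $j$'s switch alone. In $\bT$ both voters rank $x$ immediately above $y$, and $\bT^j=\bS$ while $\bT^i=\bS'$. Hence $F(\bS)=F(\bS')$.
\end{proof}

\subsection{Neutral Reversal}

A \textit{reversal pair} consists of two voters, each of whose ballots is the other's turned upside down. We write $\bP+\bR$ for the profile $\bP$ enlarged by a finite, possibly empty, group $\bR$ of new voters with ballots on $X(\bP)$.

\begin{definition}
\textit{Neutral Reversal} is the following condition on $F$: for every profile $\bP$ and reversal pair $\bR$ of new voters, $F(\bP+\bR)=F(\bP)$.
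\end{definition}

\subsection{Proof of characterization}

\begin{theorem}[\citealt{DHP2025}]\label{Main}
The margin-based voting rules on linear profiles are exactly those that satisfy Preferential Equality and Neutral Reversal.
\end{theorem}

\begin{proof}
A margin-based rule satisfies Preferential Equality by (\ref{Effect}), and it satisfies Neutral Reversal because a reversal pair contributes $0$ to every margin. For the converse, let $F$ satisfy both axioms and let $\M_\bP=\M_\bQ$, so in particular $X(\bP)=X(\bQ)$.

\textit{Step 1: make the voters the same.} The margin between two distinct candidates has the parity of the number of voters, so $|V(\bP)|$ and $|V(\bQ)|$ have the same parity. Choose a finite set $V\supseteq V(\bP)\cup V(\bQ)$ of voters whose size also has that parity. Each of the two profiles can be extended to $V$ by adding reversal pairs, which changes neither its margins nor its value under $F$. So we may assume $V(\bP)=V(\bQ)$.

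\textit{Step 2: pair up the switches.} Any ballot can be sorted into any other by switching adjacent candidates, so we may fix a finite sequence of switches that turns $\bP$ into $\bQ$. Every margin ends where it began, so by (\ref{Effect}) the sequence contains as many $xy$-switches as $yx$-switches, for all distinct $x,y$. Partition the sequence into pairs of opposite switches.

\textit{Step 3: give each pair a helper.} For each pair, consisting of an $xy$-switch and a later $yx$-switch, take two new voters: a \textit{helper}, with any ballot that has $y$ immediately above $x$, and a partner with the reverse ballot. Let $\bR$ consist of all these reversal pairs. Starting from $\bP+\bR$, carry out the sequence, accompanying each switch with the opposite switch by the helper for its pair. This is possible because each helper moves only twice, first from $yx$ to $xy$ and later from $xy$ back to $yx$. At the end every helper has their original ballot, so we have reached $\bQ+\bR$. Therefore
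\[
F(\bP)=F(\bP+\bR)=F(\bQ+\bR)=F(\bQ),
\]
where the middle equation holds by Lemma~\ref{Comp}, applied at each move, and the outer two hold by Neutral Reversal.
\end{proof}

The following example shows the helpers at work in a case where the original voters cannot compensate each other.

\begin{example}\label{Ex}
Let voters $i$ and $j$ have the ballots $cabd$ and $dabc$ in $\bP$, and $abcd$ and $dcab$ in $\bQ$, with candidates listed from best to worst. In both profiles $a$ beats $b$ by $2$ and all other pairs are tied. The switches available in $\bP$ are $ca$, $ab$, $bd$ for $i$ and $da$, $ab$, $bc$ for $j$. No two of these are opposite, so Lemma~\ref{Comp} cannot be applied to $\bP$ itself.

To reach $\bQ$, let $i$ make a $ca$-switch and a $cb$-switch, and then let $j$ make a $bc$-switch and an $ac$-switch. Helper $h_1$ serves the first and fourth switches, and helper $h_2$ the second and third. Each row below is a profile, with the candidates just switched underlined:
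\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|cc|cc}
 & $i$ & $j$ & $h_1$ & $h_2$ & \multicolumn{2}{c}{partners}\\
\hline
$\bP+\bR$ & $cabd$ & $dabc$ & $acbd$ & $abcd$ & $dbca$ & $dcba$\\
 & $\underline{ac}bd$ & $dabc$ & $\underline{ca}bd$ & $abcd$ & $dbca$ & $dcba$\\
 & $a\underline{bc}d$ & $dabc$ & $cabd$ & $a\underline{cb}d$ & $dbca$ & $dcba$\\
 & $abcd$ & $da\underline{cb}$ & $cabd$ & $a\underline{bc}d$ & $dbca$ & $dcba$\\
$\bQ+\bR$ & $abcd$ & $d\underline{ca}b$ & $\underline{ac}bd$ & $abcd$ & $dbca$ & $dcba$
\end{tabular}
\end{center}
\end{example}

\subsection{Replacing Neutral Reversal with Block Invariance}

A \textit{block} on a set $X$ of candidates is a group of $|X|!$ voters in which each linear order of $X$ occurs once.

\begin{definition}
\textit{Block Invariance} is the following condition on $F$: for every profile $\bP$ and block $\bR$ of new voters on $X(\bP)$, $F(\bP+\bR)=F(\bP)$.
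\end{definition}

\citet[Example~2.18]{DHP2025} point out that a rule satisfying Preferential Equality and Block Invariance can fail to be margin-based by consulting the number of voters modulo $|X(\bP)|!$. The proof above shows that this is the only way it can fail.

\begin{theorem}\label{Block}
A voting rule $F$ satisfies Preferential Equality and Block Invariance if and only if $F(\bP)=F(\bQ)$ whenever $\M_\bP=\M_\bQ$ and $|V(\bP)|\equiv|V(\bQ)| \pmod{|X(\bP)|!}$.
\end{theorem}

\begin{proof}
From right to left, the two profiles compared in either axiom have equal margins and congruent numbers of voters. From left to right, use blocks for reversal pairs in the proof of Theorem~\ref{Main}. In Step~1, choose $V\supseteq V(\bP)\cup V(\bQ)$ with $|V|\equiv|V(\bP)|\pmod{|X(\bP)|!}$, and extend both profiles to $V$ by adding blocks. Step~2 is unchanged. In Step~3, give each helper $|X(\bP)|!-1$ partners, who complete a block with the helper and never move. The outer two equations then hold by Block Invariance.
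\end{proof}

This yields the second characterization for linear profiles in \citealt[Theorem~2.21]{DHP2025}. Let $n\bP$ result from $\bP$ by adding $n-1$ copies of each voter, named according to some fixed convention. \textit{Homogeneity} (\citealt{Smith1973}) requires $F(n\bP)=F(\bP)$ for all $\bP$ and $n\geq 2$.

\begin{corollary}
Among voting rules satisfying Homogeneity, the margin-based ones are exactly those that satisfy Preferential Equality and Block Invariance.
\end{corollary}

\begin{proof}
Margin-based rules satisfy both axioms by Theorem~\ref{Block}. Conversely, let $\M_\bP=\M_\bQ$ and $n=|X(\bP)|!$. Then $n\bP$ and $n\bQ$ have equal margins, and both have a multiple of $n$ voters. So Homogeneity and Theorem~\ref{Block} give $F(\bP)=F(n\bP)=F(n\bQ)=F(\bQ)$.
\end{proof}

\section{Conclusion}\label{Conclusion}

In the proof of Theorem~\ref{Main}, equality of margins pairs up the switches, Neutral Reversal lets a helper for each pair come and go, and Preferential Equality lets the helper offset both switches. The simplification carries over to the characterizations of homogeneous margin-based rules for ballots with ties or noncomparability in \citealt[\S~3 and Appendix]{DHP2025} that are proved by reduction to linear profiles. Their characterizations relative to the class of head-to-head rules rest on a different argument, to which we add nothing.

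Our proof, like theirs, needs to add voters, and Example~\ref{Ex} shows that opposite switches alone do not connect all profiles with the same voters and margins. In fact, with six candidates, even arbitrary margin-preserving changes to two ballots at a time are not enough (\citealt[\S~6]{SW2012}). It would be interesting to know how many extra voters are needed in the worst case.

\end{document}
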